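# Faithful action of braid groups on full shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The automorphism group of a full shift is the group of reversible cellular automata over a finite alphabet, and it is a long-standing problem to determine its subgroups. We prove that it contains every braid group, and more generally every Artin group of spherical type. It follows that it also contains $\mathrm{Aut}(F_2)$ and the mapping class groups of punctured spheres and of the closed surface of genus two.

**Contents.** 1. Introduction. 2. Chains of chambers. 3. Braid group action on $X$. 4. Faithfulness. 5. Consequences.

## 1. Introduction

Let $\Sigma$ be a finite set with at least two elements. The group $\mathrm{Aut}(\Sigma^{\mathbb Z})$ consists of the homeomorphisms of $\Sigma^{\mathbb Z}$ that commute with the shift. The question of which groups embed in it goes back to Hedlund [He69] and Boyle–Lind–Rudolph [BLR88]. The answer does not depend on $\Sigma$ [KR90].

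The known subgroups include finite groups [He69], free groups [BLR88], right-angled Artin groups and surface groups [KR90], and the groups $\mathrm{GL}_d(\mathbb F_p[t^{\pm1}])$ of linear automata. The class of subgroups is closed under finite extensions [KR90] and countable graph products [Sa18, Sa20]. On the other hand, a finitely generated subgroup must be residually finite and have solvable word problem [BLR88].

The braid groups $B_n$ satisfy both necessary conditions. The group $B_3$ is virtually $F_2\times\mathbb Z$, so the results above apply to it. For $n\ge4$, to our knowledge, no embedding was known. The linearity theorem of Bigelow and Krammer [Bi01, Kr02] does not provide one, since their representation is defined in characteristic zero and has two parameters.

Recently, Kashiwara, Kim, Oh and Park [KKOP25] proved that a braid group of finite type acts faithfully on the bosonic extension of a quantum group. That algebra has generators indexed by levels $m\in\mathbb Z$, and the Garside element $\Delta$ raises the level by one. Their key observation concerns the subalgebra generated by the negative levels: its translates intersect according to the greatest common divisor in the braid group.

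In this paper, we use their idea to embed every Artin group of spherical type in $\mathrm{Aut}(\Sigma^{\mathbb Z})$ (Theorem 4.1 and Corollary 5.1). We let braids act on bi-infinite sequences of flags in which consecutive flags are opposite. Operations of this kind are known from Deligne–Lusztig theory [BM97, De97] and from cluster theory [Fr20, GS19]. Over the field with two elements, the space of such sequences modulo the Chevalley group is a full shift, and braids act on it by cellular automata.

The algebra of functions of the past then takes the place of the negative subalgebra. The bilinear form used in [KKOP25] is replaced by a geometric fact: the chambers opposite to a fixed chamber form a connected set. The Garside induction in Lemma 4.2 and Proposition 4.3 is adapted from [KKOP25], and we give it in full.

## 2. Chains of chambers

We begin by describing the full shift on which the braid group will act. Until Section 5, all root systems are of simply-laced finite type.

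### 2.1. Chevalley groups and associated data

Let $\Phi$ be a simply-laced finite root system, not necessarily irreducible, with simple roots $\{\alpha_i\}_{i\in I}$, where $I\neq\emptyset$. Let $W$ be its Weyl group, with simple reflections $s_i$, length function $\ell$ and longest element $w_\circ$. Put $N=\ell(w_\circ)$, and define $i^*$ by $w_\circ\alpha_i=-\alpha_{i^*}$. We have $\ell(ww_\circ)=\ell(w_\circ w)=N-\ell(w)$ for all $w\in W$.

Let $G$ be the simply connected Chevalley group of type $\Phi$ over $\mathbb F_2$. Each root subgroup has a unique non-trivial element $x_\alpha$, and we write $x_i=x_{\alpha_i}$. Let $U$ be the subgroup generated by the $x_\alpha$ with $\alpha>0$. In type $A_{n-1}$, we have $G=\mathrm{SL}_n(\mathbb F_2)$ and $U$ is the upper unitriangular group.

Since $\mathbb F_2^\times$ is trivial, $U$ is a Borel subgroup, and $W$ is naturally a subgroup of $G$. We use the following standard facts [St67, §3]:

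$$
G=\bigsqcup_{w\in W}UwU,\qquad |U|=2^N,\qquad U\cap w_\circ Uw_\circ=1,\qquad wx_\alpha w^{-1}=x_{w\alpha}. \tag{2.1}
$$

Moreover, $[x_\alpha,x_\beta]=x_{\alpha+\beta}$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are roots. Every non-simple positive root is the sum of a positive root and a simple root. Induction on height therefore gives

$$
U=\langle x_i\mid i\in I\rangle. \tag{2.2}
$$

The elements of $G/U$ are called *chambers*. Their relative position is defined by $\delta(gU,hU)=w$ if $g^{-1}h\in UwU$. It is $G$-invariant. Two chambers are *opposite* if their relative position is $w_\circ$.

**Lemma 2.1** ([AB08, Chapters 5 and 6]). *Let $v,w\in W$ satisfy $\ell(vw)=\ell(v)+\ell(w)$.*

(a) *If $\delta(C,D)=v$ and $\delta(D,E)=w$, then $\delta(C,E)=vw$.*

(b) *If $\delta(C,E)=vw$, then there is a unique chamber $D$ with $\delta(C,D)=v$ and $\delta(D,E)=w$.*

By (2.1), the chambers opposite to $U$ are the distinct cosets $uw_\circ U$ $(u\in U)$. Hence

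$$
G\text{ acts simply transitively on ordered pairs of opposite chambers.} \tag{2.3}
$$

### 2.2. The full shift

**Definition 2.2.** A *chain* is a sequence $C=(C_m)_{m\in\mathbb Z}$ of chambers such that $C_m$ and $C_{m+1}$ are opposite for all $m$. We denote by $X$ the set of $G$-orbits of chains.

Let $C$ be a chain. By (2.3), there are unique elements $g_m\in G$ and $u_m=u_m(C)\in U$ such that

$$
(C_{m-1},C_m,C_{m+1})=(g_mw_\circ U,\ g_mU,\ g_mu_mw_\circ U). \tag{2.4}
$$

They satisfy $g_{m+1}=g_mu_mw_\circ$.

**Lemma 2.3.** *The map $C\mapsto(u_m)_{m\in\mathbb Z}$ induces a bijection $X\simeq U^{\mathbb Z}$. More precisely, for $-\infty\le a<b\le\infty$, the sequence $(u_m)_{a<m<b}$ is a complete invariant of the $G$-orbit of $(C_m)_{a\le m\le b}$.*

*Proof.* The element $u_m$ depends only on the $G$-orbit of $(C_{m-1},C_m,C_{m+1})$. Conversely, one element $g_k$ with $a<k\le b$, together with $(u_m)_{a<m<b}$, determines all $g_m$ with $a<m\le b$ by the recursion above. These determine $(C_m)_{a\le m\le b}$. Changing $g_k$ translates this sequence by an element of $G$. The same recursion produces a chain from any element of $U^{\mathbb Z}$. $\square$

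We give $X$ the product topology. The map $S$ defined by $(SC)_m=C_{m+1}$ induces the shift on $U^{\mathbb Z}$. By grouping coordinates in pairs, we regard $(X,S^2)$ as the full shift on the alphabet $U\times U$. We write $\mathrm{Aut}(X,S^2)$ for its automorphism group.

### 2.3. Functions of the past

**Definition 2.4.** Let $\mathcal A$ be the algebra of all functions $X\to\mathbb Q$, viewed as $G$-invariant functions of a chain. For $m\in\mathbb Z$, let $\mathcal A_{<m}$ be the subalgebra of functions that depend only on $(u_k)_{k<m}$.

No continuity is required. By Lemma 2.3, a function $f\in\mathcal A$ lies in $\mathcal A_{<m}$ if and only if $f(C)$ depends only on $(C_k)_{k\le m}$.

## 3. Braid group action on $X$

After collecting the facts about braid groups that we need, we construct the action and study its effect on $\mathcal A_{<0}$.

### 3.1. Braid groups and simple elements

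Let $\mathtt B$ be the braid group, or Artin group, of type $\Phi$. It has generators $\sigma_i$ $(i\in I)$. For $i\ne j$, the relation is $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ if $i$ and $j$ are adjacent in the Dynkin diagram, and $\sigma_i\sigma_j=\sigma_j\sigma_i$ otherwise. Let $\mathtt B^+$ be the submonoid generated by the $\sigma_i$. We write $g\le h$ if $g^{-1}h\in\mathtt B^+$.

For a reduced expression $w=s_{i_1}\cdots s_{i_r}$, the element $[w]=\sigma_{i_1}\cdots\sigma_{i_r}$ depends only on $w$. The elements $[w]$, including $1$, are called *simple*. Put $\Delta=[w_\circ]$.

**Proposition 3.1** ([BS72, De72]; see also [DDGKM15]).

(a) *The relation $\le$ is a lattice order on $\mathtt B$, invariant under left multiplication.*

(b) *We have $\Delta\sigma_i=\sigma_{i^*}\Delta$. Every $g\in\mathtt B$ satisfies $\Delta^{-m}\le g\le\Delta^m$ for all large $m$.*

(c) *For $b\in\mathtt B^+$ and $m\ge0$, the following are equivalent: $b\le\Delta^m$; $\Delta^mb^{-1}\in\mathtt B^+$; $b$ is a product of $m$ simple elements.*

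We denote the infimum of $g$ and $h$ by $g\wedge h$. Part (c) implies that

$$
\text{if } b,c\in\mathtt B^+\text{ and } bc\le\Delta^m,\text{ then } b\le\Delta^m\text{ and } c\le\Delta^m. \tag{3.1}
$$

### 3.2. Braid group actions on $X$ and $\mathcal A$

For $w\in W$ and $m\in\mathbb Z$, put $w^{(m)}=w_\circ^m\,w\,w_\circ^{-m}$. Let $C$ be a chain. By Lemma 2.1(b), there is a unique chamber $(C\cdot w)_m$ such that

$$
\delta\bigl(C_m,(C\cdot w)_m\bigr)=w^{(m)},\qquad
\delta\bigl((C\cdot w)_m,C_{m+1}\bigr)=(w^{(m)})^{-1}w_\circ. \tag{3.2}
$$

The product of $(w^{(m)})^{-1}w_\circ$ and $w^{(m+1)}$ is $w_\circ$, and their lengths add up to $N$. Hence $C\cdot w$ is a chain by Lemma 2.1(a).

The map $C\mapsto C\cdot w$ commutes with $G$ and with $S^2$, and $C\cdot w_\circ=SC$. We also note that

$$
(C\cdot w)_0=uwU\qquad\text{if } C_0=U\text{ and } C_1=uw_\circ U\text{ with }u\in U. \tag{3.3}
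$$

**Theorem 3.2.** *There is a right action of $\mathtt B$ on chains such that $C\cdot[w]=C\cdot w$ for all $w\in W$. It induces an action on $X$ by elements of $\mathrm{Aut}(X,S^2)$, in which $\Delta$ acts as $S$.*

*Proof.* We first show that

$$
(C\cdot v)\cdot w=C\cdot(vw)\qquad\text{if }\ell(vw)=\ell(v)+\ell(w). \tag{3.4}
$$

Put $D=C\cdot v$ and $E=C\cdot(vw)$. Fix $m$, and write $\bar v=v^{(m)}$ and $\bar w=w^{(m)}$. Let $D'$ be the chamber with $\delta(C_m,D')=\bar v$ and $\delta(D',E_m)=\bar w$. By Lemma 2.1(a),

$$
\delta(D',C_{m+1})=\bar w\cdot(\bar v\bar w)^{-1}w_\circ=\bar v^{-1}w_\circ .
$$

Thus $D'=D_m$, and so $\delta(D_m,E_m)=\bar w$. Passing through $C_{m+1}$, we obtain in the same way

$$
\delta(E_m,D_{m+1})=(\bar v\bar w)^{-1}w_\circ\cdot v^{(m+1)}=\bar w^{-1}w_\circ .
$$

In both products the lengths add. Hence $E=D\cdot w$, which proves (3.4).

By (3.4), we have $(C\cdot w)\cdot(w^{-1}w_\circ)=SC=(C\cdot(w_\circ w^{-1}))\cdot w$. Therefore $C\mapsto C\cdot w$ is bijective. The two sides of each braid relation are reduced expressions of the same element of $W$, so (3.4) also gives the braid relations. This defines the action.

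Finally, the three chambers of $C\cdot w$ with indices $m-1,m,m+1$ are $G$-equivariant functions of $C_{m-1},\dots,C_{m+2}$. By Lemma 2.3, $u_m(C\cdot w)$ is therefore a function of $u_m(C)$ and $u_{m+1}(C)$. So $w$ induces a continuous bijection of the compact Hausdorff space $X$, which is a homeomorphism. $\square$

**Remark 3.3.** The local rule of $\sigma_i$ is explicit. Put $j=i$ for even $m$ and $j=i^*$ for odd $m$. Write $u_m=x_j^{a_m}v_m$ with $a_m\in\{0,1\}$ and $v_m\in U\cap s_jUs_j$. Passing from $C$ to $C\cdot\sigma_i$ replaces $g_m$ in (2.4) by $g_mx_j^{a_m}s_j$. Hence

$$
u_m(C\cdot\sigma_i)=s_jv_ms_j\cdot x_j^{a_{m+1}} .
$$

Thus each cell passes one bit to its left neighbour, conjugates what remains, and receives one bit from its right neighbour.

For $g\in\mathtt B$ and $f\in\mathcal A$, set $(T_gf)(C)=f(C\cdot g)$. Then $T_{gh}=T_gT_h$. We define

$$
\mathcal A(g)=T_g\mathcal A_{<0}.
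$$

This is the algebra of those $f\in\mathcal A$ for which $f(C)$ depends only on $((C\cdot g)_k)_{k\le0}$. We have

$$
T_g\mathcal A(h)=\mathcal A(gh)\qquad\text{and}\qquad\mathcal A(\Delta^m)=\mathcal A_{<m}. \tag{3.5}
$$

**Lemma 3.4.**

(a) *For $w\in W$, a function $f\in\mathcal A$ lies in $\mathcal A([w])$ if and only if $f(C)$ depends only on $(C_k)_{k\le0}$ and $(C\cdot w)_0$.*

(b) *If $g\le h$ and $g\ne h$, then $\mathcal A(g)\subsetneq\mathcal A(h)$.*

(c) *For every $g\in\mathtt B$, we have $\bigcap_{i\in I}\mathcal A(g\Delta\sigma_i^{-1})=\mathcal A(g)$.*

*Proof.* (a) Put $D=C\cdot w$. The chamber $D_k$ is determined by $C_k$ and $C_{k+1}$. By (3.2) and Lemma 2.1(b), the chamber $C_k$ is determined by $D_{k-1}$ and $D_k$. Hence $(D_k)_{k\le0}$ and the pair $((C_k)_{k\le0},D_0)$ determine each other.

(b) By (3.5), it suffices to show that $\mathcal A(1)\subsetneq\mathcal A(\sigma_i)$. The inclusion follows from (a). Choose chains $C$ and $C'$ that agree at all indices $k\le0$ and satisfy

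$$
C_{-1}=w_\circ U,\qquad C_0=U,\qquad C_1=w_\circ U,\qquad C'_1=x_iw_\circ U.
$$

By (3.3), we have $(C\cdot s_i)_0=s_iU$ and $(C'\cdot s_i)_0=x_is_iU$. These chambers are distinct, since $s_ix_is_i=x_{-\alpha_i}\notin U$.

For a chain $E$, let $f(E)=1$ if $(E_{-1},E_0,(E\cdot s_i)_0)$ lies in the $G$-orbit of $(w_\circ U,U,s_iU)$, and let $f(E)=0$ otherwise. Then $f\in\mathcal A(\sigma_i)$ by (a). By (2.3), we have $f(C)=1$ and $f(C')=0$. Hence $f\notin\mathcal A(1)$.

(c) We may assume that $g=1$. Since $\Delta\sigma_i^{-1}=[w_\circ s_i]$, the inclusion $\supset$ follows from (b).

Let $f$ belong to the intersection. By (b), $f\in\mathcal A(\Delta)$, so $f(C)$ depends only on $(C_k)_{k\le1}$. Fix $(C_k)_{k\le0}$. We must show that $f(C)$ does not depend on $C_1$. By $G$-invariance, we may assume that $C_0=U$. For $u\in U$, let $\varphi(u)$ be the value of $f$ when $C_1=uw_\circ U$.

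By (a) and (3.3), for each $i\in I$ the value $\varphi(u)$ depends only on the coset $uw_\circ s_iU$. Since $w_\circ s_i\alpha_i=\alpha_{i^*}$, we have $x_{i^*}w_\circ s_i=w_\circ s_ix_i$. Therefore

$$
ux_{i^*}w_\circ s_iU=uw_\circ s_iU .
$$

It follows that $\varphi(ux_j)=\varphi(u)$ for all $u\in U$ and $j\in I$. By (2.2), $\varphi$ is constant. $\square$

## 4. Faithfulness

We now come to the main result.

**Theorem 4.1.** *The action of $\mathtt B$ on $X$ is faithful. Hence $\mathtt B$ embeds in the automorphism group of the full shift on $4^N$ symbols.*

The proof uses only Proposition 3.1 and parts (b) and (c) of Lemma 3.4.

**Lemma 4.2.** *Let $m\ge1$, and let $b,b_1,b_2\in\mathtt B^+$ satisfy $b,b_1,b_2\le\Delta^m$.*

(a) *If $\sigma_i\not\le b$, then $b\le\sigma_i^{-1}\Delta^m$.*

(b) *If $c=b\wedge\Delta^{m-1}$, then $1\le c^{-1}b\le\Delta$.*

(c) *If $b_1\wedge b_2=1$, then $\mathcal A(gb_1)\cap\mathcal A(gb_2)\subset\mathcal A(g\Delta^{m-1})$ for every $g\in\mathtt B$.*

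*Proof.* Write $b=[w_1]\cdots[w_m]$, using Proposition 3.1(c).

(a) We have $\sigma_i\not\le[w_1]$. Hence $\ell(s_iw_1)>\ell(w_1)$, and $\sigma_i[w_1]$ is simple. Thus $\sigma_ib$ is a product of $m$ simple elements, so $\sigma_ib\le\Delta^m$.

(b) The element $b'=[w_1]\cdots[w_{m-1}]$ is a lower bound of $b$ and $\Delta^{m-1}$. Hence $b'\le c\le b$, and $[w_m]=(b'^{-1}c)(c^{-1}b)$ is a factorization in $\mathtt B^+$. Now apply (3.1).

(c) Let $j\in I$. By Proposition 3.1(b), there is $i\in I$ with $\sigma_i^{-1}\Delta^m=\Delta^m\sigma_j^{-1}$. Since $b_1\wedge b_2=1$, we have $\sigma_i\not\le b_k$ for some $k\in\{1,2\}$. Then $gb_k\le g\Delta^m\sigma_j^{-1}$ by (a). Hence Lemma 3.4(b) and (c) give

$$
\mathcal A(gb_1)\cap\mathcal A(gb_2)\subset\bigcap_{j\in I}\mathcal A(g\Delta^m\sigma_j^{-1})=\mathcal A(g\Delta^{m-1}).\qquad\square
$$

**Proposition 4.3.** *For all $h_1,h_2\in\mathtt B$, we have*

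$$
\mathcal A(h_1)\cap\mathcal A(h_2)=\mathcal A(h_1\wedge h_2).
$$

*In particular, $\mathcal A(h_1)\subset\mathcal A(h_2)$ if and only if $h_1\le h_2$.*

*Proof.* We prove the following statement by induction on $m\ge0$:

$$
\mathcal A(gb_1)\cap\mathcal A(gb_2)=\mathcal A\bigl(g(b_1\wedge b_2)\bigr)
\quad\text{for all } g\in\mathtt B\text{ and } 1\le b_1,b_2\le\Delta^m. \tag{4.1}
$$

The first assertion follows by taking $g=\Delta^{-r}$, $b_k=\Delta^rh_k$ and $m=2r$ with $r$ large.

The case $m=0$ is clear, and the inclusion $\supset$ always holds by Lemma 3.4(b). Let $m\ge1$ and put $a=b_1\wedge b_2$. By (3.1), we may replace $g$ by $ga$ and $b_k$ by $a^{-1}b_k$. So we may assume that $b_1\wedge b_2=1$.

Let $f\in\mathcal A(gb_1)\cap\mathcal A(gb_2)$. By Lemma 4.2(c), we have $f\in\mathcal A(g\Delta^{m-1})$. This proves (4.1) for $m=1$.

Assume now that $m\ge2$. For $k=1,2$, put $c_k=b_k\wedge\Delta^{m-1}$, and write

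$$
b_k=c_kd_k,\qquad\Delta^{m-1}=c_ke_k .
$$

Then $c_k,d_k,e_k\in\mathtt B^+$ and $d_k\wedge e_k=1$. We have $d_k\le\Delta\le\Delta^{m-1}$ by Lemma 4.2(b), and $e_k\le\Delta^{m-1}$ by (3.1). The induction hypothesis, applied with $gc_k$ in place of $g$, gives

$$
f\in\mathcal A(gc_kd_k)\cap\mathcal A(gc_ke_k)=\mathcal A(gc_k).
$$

Moreover, $c_1,c_2\le\Delta^{m-1}$ and $c_1\wedge c_2=1$. A second use of the induction hypothesis gives

$$
f\in\mathcal A(gc_1)\cap\mathcal A(gc_2)=\mathcal A(g).
$$

This proves (4.1).

Finally, if $\mathcal A(h_1)\subset\mathcal A(h_2)$, then $\mathcal A(h_1\wedge h_2)=\mathcal A(h_1)$. The strictness in Lemma 3.4(b) forces $h_1\wedge h_2=h_1$, that is, $h_1\le h_2$. The converse is Lemma 3.4(b). $\square$

*Proof of Theorem 4.1.* Suppose that $g$ acts trivially on $X$. Then $\mathcal A(g)=\mathcal A(1)$. By Proposition 4.3, we have $g\le1$ and $1\le g$, so $g=1$. Therefore the homomorphism

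$$
\rho\colon\mathtt B\to\mathrm{Aut}(X,S^2),\qquad\rho(g)(x)=x\cdot g^{-1},
$$

is injective. $\square$

## 5. Consequences

We first remove the restrictions on the type and on the alphabet. We use two known results.

- Every Artin group of spherical type embeds in one of simply-laced spherical type [Cr99].
- The automorphism group of any full shift embeds in the automorphism group of any uncountable sofic shift [KR90, Sa18].

**Corollary 5.1.** *Let $Y$ be an uncountable sofic shift, for example $\{0,1\}^{\mathbb Z}$. Then $\mathrm{Aut}(Y)$ contains the following groups:*

(a) *every Artin group of spherical type, and in particular $B_n$ for all $n$;*

(b) *the quotient of every such group by its center;*

(c) *$\mathrm{Aut}(F_2)$, the mapping class group of a sphere with finitely many punctures, and every hyperelliptic mapping class group, including the mapping class group of the closed surface of genus two.*

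*Proof.* Let $\mathcal G$ be the class of groups that embed in the automorphism group of some full shift. It suffices to show that the listed groups belong to $\mathcal G$.

The class $\mathcal G$ is closed under subgroups, and under finite direct products by taking products of alphabets. It is also closed under passing to overgroups of finite index. Indeed, if $H\subset\mathrm{Aut}(\Sigma^{\mathbb Z})$ has index $k$ in $K$, then $K$ embeds in $H\wr\mathfrak S_k$, which acts faithfully by automorphisms of $(\Sigma^k)^{\mathbb Z}$.

(a) This follows from Theorem 4.1 and [Cr99].

(b) We may assume that the Artin group $A$ is irreducible. Its center $Z$ is generated by $\Delta$ or by $\Delta^2$ [BS72, De72]. The pure Artin group $P$ has finite index in $A$, and it is the fundamental group of the complement of the complexified reflection arrangement. The winding number around one hyperplane defines a homomorphism $\nu\colon P\to\mathbb Z$ with $\nu(\Delta^2)=1$. Hence $P=\ker\nu\times\langle\Delta^2\rangle$ and $\ker\nu\cap Z=1$. So $\ker\nu$, which belongs to $\mathcal G$, embeds in $A/Z$ with finite index.

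(c) The group $B_4/Z(B_4)$ has index two in $\mathrm{Aut}(F_2)$ [DFG82]. For $n\ge3$, the group $B_n/Z(B_n)$ has finite index in the mapping class group of the sphere with $n+1$ punctures [FM12, Chapter 9]. With at most three punctures, the mapping class group is finite.

By the Birman–Hilden theorem, the hyperelliptic mapping class group of genus $\gamma\ge2$ maps onto the mapping class group of the sphere with $2\gamma+2$ punctures, with kernel of order two. It is virtually torsion-free, and for $\gamma=2$ it is the whole mapping class group [FM12, Chapters 6 and 9]. A torsion-free subgroup of finite index therefore belongs to $\mathcal G$, and the claim follows. $\square$

Groups of cellular automata can contain distorted subgroups [CS24]; see also [CFKP18]. Proposition 4.3 shows that our embedding is undistorted, because it determines exactly how far to the right each automaton looks.

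**Corollary 5.2.** *Let $\mathtt B$ and $\rho$ be as in Section 4.*

(a) *For $g\in\mathtt B$ and $m\in\mathbb Z$, we have $T_g\mathcal A_{<0}\subset\mathcal A_{<m}$ if and only if $g\le\Delta^m$.*

(b) *The group $\rho(\mathtt B)$ is undistorted in every finitely generated subgroup $H\subset\mathrm{Aut}(X,S^2)$ that contains it.*

*Proof.* Part (a) follows from (3.5) and Proposition 4.3.

For $\phi\in\mathrm{Aut}(X,S^2)$, let $r(\phi)$ be the least integer $m\ge0$ such that $f\circ\phi\in\mathcal A_{<2m}$ for all $f\in\mathcal A_{<0}$. It is finite because $\phi$ is given by a local rule [He69]. Since the automorphisms commute with $S^2$, we have $r(\phi\psi)\le r(\phi)+r(\psi)$.

Fix a finite symmetric generating set of $H$, and let $c$ be the maximum of $r$ on it. Suppose that $\rho(g)$ has word length $L$ in $H$, and put $m=cL$. By (a), we have $g\le\Delta^{2m}$ and $g^{-1}\le\Delta^{2m}$. As $\Delta^2$ is central, this gives $1\le\Delta^{2m}g\le\Delta^{4m}$. Thus $\Delta^{2m}g$ is a positive word of length at most $4mN$. Hence $g$ has length at most $6mN=6cNL$ in the generators $\sigma_i^{\pm1}$. $\square$
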